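\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remarque}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\FCb}{\mathcal{FC}_b^1}
\newcommand{\barf}{\overline F}
\newcommand{\Ldeu}{L^2_\gamma(X)}
\newcommand{\dive}{\operatorname{div}_\gamma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\Large Approximation and relaxation of perimeter in the Wiener space:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Goldman and Novaga proved that, for the weak $L^2$-topology of an infinite dimensional Wiener space, Bobkov's functional is the relaxed perimeter and, up to a constant, the $\Gamma$-limit of the Allen-Cahn functionals. We give a short proof of both results, which needs no symmetrization, no isoperimetric inequality and no structure theory for sets of finite perimeter.
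\end{abstract}

\section{Introduction}

Functions of bounded variation on a Wiener space $(X,\gamma)$ were introduced by Fukushima and Hino \cite{fuku,fukuhino} and studied with analytic tools in \cite{AMMP}; a survey can be found in \cite{MNP}. They provide a notion of perimeter $P_\gamma$, and one may ask which classical variational results remain true for it.

One such result is the theorem of Modica and Mortola \cite{MM,modica}, according to which the Allen-Cahn energies $\Gamma$-converge in $L^1$ to a multiple of the Euclidean perimeter. On the Wiener space these energies read
\[
F_\eps(u)=\int_X\left(\frac{\eps}{2}|\nabla_H u|_H^2+\frac{W(u)}{\eps}\right)d\gamma .
\]
When $X$ has infinite dimension, a bound on $F_\eps$ only gives weak compactness in $\Ldeu$. Goldman and Novaga \cite{GN} showed that the $\Gamma$-limit for the weak topology is a multiple of Bobkov's functional
\[
\barf(u)=\int_X\sqrt{\cU(u)^2+|D_\gamma u|^2},\qquad 0\le u\le 1,
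\]
where $\cU$ is the Gaussian isoperimetric function. They also identified $\barf$ as the relaxation of the perimeter.

Their proof, the only one we know of, goes through sets. It relies on the decrease of the perimeter under Ehrhard symmetrization \cite{ehr}, and on a formula for the perimeter of the subgraph of a $BV$ function, obtained from Vol'pert's theorem and from \cite{CFMP}. It also uses the compactness theorem for $BV$ in finite dimension, the coarea formula, and the approximation of sets of finite perimeter by smooth ones.

The purpose of this note is to prove the same two results (Theorems \ref{relax} and \ref{main}) with none of these tools. Let $T_ku$ be obtained from $u$ by averaging out all but the first $k$ variables, and then running the Ornstein-Uhlenbeck semigroup for a time $1/k$. We show that
\begin{equation}\label{key}
\barf(T_ku)\ \text{ increases to }\ \barf(u)\quad\text{as }k\to\infty .
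\end{equation}
This statement serves for both halves of the $\Gamma$-convergence. Each map $u\mapsto\barf(T_ku)$ is weakly \emph{continuous}, so $\barf$ is weakly lower semicontinuous, and the lower bound follows. Each $T_ku$ is smooth and cylindrical, so the upper bound is only needed for such functions, and there it is a change of one variable.

Several ingredients are borrowed. The computation behind the monotonicity in \eqref{key} is that of Bakry and Ledoux \cite{BL} (see also \cite{CK}), carried out in one variable at a time. We write it for the vector $(\cU(u),\nabla u)$, in analogy with the martingale proofs \cite{CHL,BM} of Bobkov's inequality \cite{bobkov}. Ornstein-Uhlenbeck smoothing is combined with duality in \cite{AMMP} for the total variation, and in \cite{CGN} for convex integrands. From \cite{GN} we keep the dual formula for $\barf$, the reduction to finite dimension by conditioning, and the use of Ehrhard's subgraphs in a far away direction. The handling of the potential $W$ is that of Modica \cite{modica}. Our contribution is to base the whole argument on \eqref{key}. All these ingredients are proved below in the form we need.

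The note is organized as follows. Section \ref{secBV} fixes the setting and defines $\barf$. Section \ref{secOU} introduces the operators $T_k$. In Section \ref{secrelax} we prove \eqref{key} and the relaxation theorem, and in Section \ref{secMM} the $\Gamma$-convergence.

\section{Wiener space and Bobkov's functional}\label{secBV}

We refer to \cite{boga} for the basic facts on Gaussian measures. Throughout, $X$ is an infinite dimensional separable Banach space, $\gamma$ is a non-degenerate centered Gaussian measure on $X$ with covariance $Q:X^*\to X$, and $H$ is the Cameron-Martin space. Fix $x_i^*\in X^*$ such that the vectors $h_i=Qx_i^*$ form an orthonormal basis of $H$. The coordinates $x_i=\langle x_i^*,x\rangle$ are independent standard Gaussian variables. We write $\E_k$ for the conditional expectation given $x_1,\dots,x_k$, and recall that $\E_ku\to u$ in $\Ldeu$ for every $u\in\Ldeu$.

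Let $\FCb(X)$ consist of the functions of finitely many elements of $X^*$ which are $C^1$, bounded and with bounded gradient. Let $\FCb(X,H)$ be the span of the products $\psi h$ with $\psi\in\FCb(X)$ and $h\in H$. The space $H^1_\gamma(X)$ is the domain of the closure in $\Ldeu$ of the gradient $\nabla_H$ along $H$, and $-\dive$ is the adjoint of $\nabla_H$. This space contains the bounded Lipschitz functions of $x_1,\dots,x_k$, and the chain rule holds in it for $C^1$ functions with bounded derivative.

Functions of $x_1,\dots,x_k$ are identified with functions on $\R^k$, endowed with the standard Gaussian measure $\gamma_k$, and $h_1,\dots,h_k$ with the canonical basis. Then $\nabla_H$ is the usual gradient and $\dive\Psi=\operatorname{div}\Psi-x\cdot\Psi$. From now on we drop the subscript $H$.

A function $u\in\Ldeu$ belongs to $BV_\gamma(X)$ when
\[
\sup\left\{\int_X u\dive\Psi\,d\gamma\ :\ \Psi\in\FCb(X,H),\ |\Psi|\le1\right\}
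\]
is finite. For $u=\chi_E$ this supremum is the perimeter $P_\gamma(E)$. The only fact about $BV_\gamma(X)$ that we quote is the one needed to define $\barf$ (see \cite{fukuhino} and \cite[Th.~4.1]{AMMP}): for such a function $u$ there is an $H$-valued Borel measure $D_\gamma u$ of finite total variation with
\[
\int_X u\dive\Psi\,d\gamma=-\int_X\Psi\cdot dD_\gamma u\qquad\text{for all }\Psi\in\FCb(X,H).
\]
We write its Radon-Nikodym decomposition as $D_\gamma u=\nabla u\,\gamma+D^s_\gamma u$. For $u\in H^1_\gamma(X)$, $\nabla u$ is the Sobolev gradient and $D^s_\gamma u=0$.

Let $\varphi$ and $\Phi$ be the density and the distribution function of $\gamma_1$. The function $\cU=\varphi\circ\Phi^{-1}$ extends continuously to $[0,1]$ with $\cU(0)=\cU(1)=0$. On $(0,1)$ we have $\cU'=-\Phi^{-1}$, hence
\begin{equation}\label{ode}
\cU''=-1/\cU .
\end{equation}
The set
\[
K:=\{u\in\Ldeu\ :\ 0\le u\le1\}
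\]
is convex, closed and bounded in a separable Hilbert space. It is therefore weakly closed, and its weak topology is induced by a distance, which we call $\dist$.

\begin{defin}
For $u\in K\cap BV_\gamma(X)$ we set
\[
\barf(u):=\int_X\sqrt{\cU(u)^2+|\nabla u|^2}\,d\gamma+|D^s_\gamma u|(X).
\]
On the rest of $\Ldeu$ we set $\barf=+\infty$.
\end{defin}

We call a pair $(\xi,\Psi)\in\FCb(X)\times\FCb(X,H)$ \emph{admissible} if $\xi^2+|\Psi|^2\le1$ everywhere.

\begin{lem}\label{dual}
For every $u\in K$,
\begin{equation}\label{eqdual}
\barf(u)=\sup_{(\xi,\Psi)\ \mathrm{admissible}}\ \int_X\big(\cU(u)\,\xi+u\dive\Psi\big)\,d\gamma .
\end{equation}
If $u\in C^1_b(\R^k)$, pairs in $C^1_b(\R^k,\R\times\R^k)$ suffice.
\end{lem}

\begin{proof}
If $u\notin BV_\gamma(X)$ both sides are infinite. Otherwise $\barf(u)$ is the total variation of the $(\R\times H)$-valued measure $\mu=(\cU(u)\gamma,-D_\gamma u)$, and the integral in \eqref{eqdual} is $\int_X(\xi,\Psi)\cdot d\mu$. Writing $\mu=\sigma|\mu|$ with $|\sigma|=1$, we only have to approximate $\sigma$ in $L^1(|\mu|)$ by admissible pairs. As $X^*$ generates the Borel $\sigma$-algebra, it can be approximated by pairs in $\FCb(X)\times\FCb(X,H)$. Projecting their values onto the unit ball does not increase the error, and a mollification then makes them admissible. The same argument in $\R^k$ gives the last claim.
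\end{proof}

In particular $\barf(\chi_E)=P_\gamma(E)$, and $\barf$ is lower semicontinuous on $K$ for the \emph{strong} topology of $\Ldeu$.

\section{The Ornstein-Uhlenbeck regularization}\label{secOU}

For $t\in[0,\infty]$, the Ornstein-Uhlenbeck semigroup in the $i$-th variable of $\R^k$ is
\[
S^i_tv(x):=\int_\R v\big(x_1,\dots,e^{-t}x_i+\sqrt{1-e^{-2t}}\,y,\dots,x_k\big)\,d\gamma_1(y).
\]
Thus $S^i_\infty$ averages out $x_i$. These operators are commuting symmetric contractions of $L^2_{\gamma_k}(\R^k)$, with $S^i_sS^i_t=S^i_{s+t}$. On the space $C^\infty_b(\R^k)$ of smooth functions which are bounded together with all their derivatives, they satisfy
\[
\partial_tS^i_tv=L_iS^i_tv,\quad\text{where }L_i:=\partial_i^2-x_i\partial_i,
\qquad\text{and}\qquad
\partial_jS^i_tv=e^{-t\delta_{ij}}S^i_t\partial_jv .
\]

It is convenient to stay away from the zeros of $\cU$. For $v\in K\cap C^\infty_b(\R^k)$ and $0<\delta<1/2$, put $v^\delta:=\delta+(1-2\delta)v$. This function takes values in $[\delta,1-\delta]$, and by dominated convergence
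\begin{equation}\label{delta}
\barf(v^\delta)\to\barf(v)\qquad\text{as }\delta\to0 .
\end{equation}

\begin{prop}\label{mono}
If $v\in K\cap C^\infty_b(\R^k)$, then $\barf(S^i_tv)\le\barf(v)$ for all $i\le k$ and $t\in[0,\infty]$.
\end{prop}

\begin{proof}
By \eqref{delta} and the identity $S^i_t(v^\delta)=(S^i_tv)^\delta$, we may assume $\delta\le v\le1-\delta$. Let
\[
v_t:=S^i_tv,\qquad V:=(\cU(v_t),\nabla v_t),\qquad N:=V/|V|,
\]
so that $\barf(v_t)=\int|V|\,d\gamma_k$. The norm $|V|$ is bounded away from zero, the space derivatives of $V$ are bounded, and $\partial_tV$ grows at most linearly in $x$, all uniformly in $t$. This justifies the computation below.

From \eqref{ode} and $\partial_jL_i=L_i\partial_j-\delta_{ij}\partial_i$ we get
\[
\partial_tV-L_iV=\left(\frac{(\partial_iv_t)^2}{\cU(v_t)}\,,\ -(\partial_iv_t)\,h_i\right).
\]
This vector is orthogonal to $V$. Therefore
\[
\frac{d}{dt}\int|V|\,d\gamma_k=\int N\cdot L_iV\,d\gamma_k=-\int\partial_iN\cdot\partial_iV\,d\gamma_k=-\int|V|\,|\partial_iN|^2\,d\gamma_k\le0,
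\]
where the last equality uses $V=|V|N$ and $N\cdot\partial_iN=0$. This settles the case of finite $t$. As $t\to\infty$, $v_t$ and $\nabla v_t$ converge pointwise and boundedly to $S^i_\infty v$ and its gradient, which gives the remaining case.
\end{proof}

\begin{defin}
For $k\ge1$ and $u\in\Ldeu$ we let $T_ku:=S^1_{1/k}\cdots S^k_{1/k}\,\E_ku$.
\end{defin}

The operator $T_k$ is a symmetric contraction of $\Ldeu$ which maps $K$ into $K$. Moreover
\begin{equation}\label{conv}
T_ku\to u\quad\text{in }\Ldeu\qquad\text{for every }u\in\Ldeu .
\end{equation}
Indeed, this follows by dominated convergence when $u$ is a bounded continuous function of finitely many coordinates, and such functions are dense.

\begin{lem}\label{cont}
Fix $k$. Then $T_ku\in C^\infty_b(\R^k)$ for every $u\in K$, and the map $u\mapsto\barf(T_ku)$ is weakly continuous on $K$.
\end{lem}

\begin{proof}
Let $g$ be the centered Gaussian density on $\R^k$ with covariance $(1-e^{-2/k})\,\mathrm{Id}$. Then
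\[
T_ku(x)=(g*\E_ku)(e^{-1/k}x).
\]
All derivatives of $g$ are integrable, so each derivative of $T_ku$ is bounded, uniformly in $u\in K$. If $u_n\rightharpoonup u$ in $K$, the functions $\E_ku_n$ are uniformly bounded and converge weakly in $L^2_{\gamma_k}(\R^k)$ to $\E_ku$, hence weakly-$*$ in $L^\infty(\R^k)$. Thus $T_ku_n\to T_ku$ and $\nabla T_ku_n\to\nabla T_ku$ pointwise, and we conclude by dominated convergence.
\end{proof}

\section{Relaxation of perimeter}\label{secrelax}

We begin with the proof of \eqref{key}.

\begin{prop}\label{sup}
For every $u\in K$, the sequence $\barf(T_ku)$ is nondecreasing and tends to $\barf(u)$. Consequently $\barf$ is weakly lower semicontinuous on $\Ldeu$.
\end{prop}

\begin{proof}
With $s=\frac1k-\frac1{k+1}$ we have
\[
T_ku=S^1_s\cdots S^k_s\,S^{k+1}_\infty\,T_{k+1}u,
\]
so $\barf(T_ku)\le\barf(T_{k+1}u)$ by Proposition \ref{mono}. By \eqref{conv} and the strong lower semicontinuity of $\barf$, the limit is at least $\barf(u)$.

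For the converse inequality, take an admissible pair $(\xi,\Psi)\in C^1_b(\R^k,\R\times\R^k)$ and set $a=e^{-1/k}$. The pair $(T_k\xi,aT_k\Psi)$ is admissible by Jensen's inequality. Taking adjoints in the identity $\nabla T_k=aT_k\nabla$ on $\R^k$ gives $T_k\dive\Psi=\dive(aT_k\Psi)$. Hence, by the symmetry of $T_k$ and \eqref{eqdual},
\[
\int_X\big(T_k[\cU(u)]\,\xi+T_ku\,\dive\Psi\big)\,d\gamma
=\int_X\big(\cU(u)\,T_k\xi+u\dive(aT_k\Psi)\big)\,d\gamma\le\barf(u).
\]
Replacing $T_k[\cU(u)]$ by $\cU(T_ku)$ and taking the supremum over $(\xi,\Psi)$, we obtain from Lemma \ref{dual}
\[
\barf(T_ku)\le\barf(u)+\big\|\cU(T_ku)-T_k[\cU(u)]\big\|_{L^1_\gamma(X)} .
\]
The last term tends to zero, because both functions in it converge to $\cU(u)$ by \eqref{conv}.

By Lemma \ref{cont}, $\barf$ is thus a supremum of weakly continuous functions on $K$. Since $K$ is weakly closed and $\barf=+\infty$ outside $K$, the last assertion follows.
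\end{proof}

The next lemma gives the upper bound in both theorems. It provides a set weakly close to $u$, along with a function $f$ which plays the role of the signed distance from its boundary. This is the only point where the infinite dimension of $X$ matters.

\begin{lem}\label{graph}
Let $\barf(u)<\infty$ and $\eta>0$. There exist a smooth function $f$ of finitely many coordinates and constants $C\ge0$ and $p<\barf(u)+\eta$ such that
\begin{equation}\label{eik}
\dist(\chi_{\{f>0\}},u)<\eta,\qquad |\nabla f|\le1+C|f|,
\end{equation}
and, for every integrable Borel function $\theta:\R\to[0,\infty)$,
\begin{equation}\label{layer}
\lim_{\eps\to0}\frac1\eps\int_X\theta\Big(\frac f\eps\Big)\,d\gamma=p\int_\R\theta(s)\,ds .
\end{equation}
The level sets of $f$ are $\gamma$-negligible.
\end{lem}

\begin{proof}
By \eqref{conv}, Proposition \ref{sup} and \eqref{delta}, we can choose $k$ and $\delta$ so that $v:=(T_ku)^\delta$ satisfies $\dist(v,u)<\eta$ and $p:=\barf(v)<\barf(u)+\eta$. The functions
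\[
w:=\Phi^{-1}(v),\qquad\rho:=\sqrt{1+|\nabla w|^2}
\]
belong to $C^\infty_b(\R^k)$. Since $\cU(v)=\varphi(w)$ and $\nabla v=\varphi(w)\nabla w$,
\[
p=\int_{\R^k}\rho\,\varphi(w)\,d\gamma_k .
\]
For $n>k$ let $E_n:=\{x_n<w(x_1,\dots,x_k)\}$. We have $\E_m\chi_{E_n}=\Phi(w)=v$ whenever $k\le m<n$, so $\chi_{E_n}\rightharpoonup v$. Fix $n$ with $\dist(\chi_{E_n},u)<\eta$ and define
\[
f:=\frac{w-x_n}{\rho}.
\]
Then $\{f>0\}=E_n$, and the level sets of $f$ are graphs in the direction $x_n$, hence negligible. In the expression
\[
\nabla f=\frac{\nabla w-h_n}{\rho}-f\,\frac{\nabla\rho}{\rho}
\]
the first term is a unit vector, so \eqref{eik} holds with $C=\sup|\nabla\rho|$. Finally, the substitution $x_n=w-\eps\rho s$ gives
\[
\frac1\eps\int_X\theta\Big(\frac f\eps\Big)\,d\gamma=\int_{\R^k}\int_\R\theta(s)\,\rho\,\varphi(w-\eps\rho s)\,ds\,d\gamma_k,
\]
and \eqref{layer} follows by dominated convergence.
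\end{proof}

Define $F$ on $\Ldeu$ by $F(u)=P_\gamma(E)$ if $u=\chi_E$, and $F(u)=+\infty$ if $u$ is not a characteristic function.

\begin{thm}[Goldman-Novaga]\label{relax}
The greatest weakly lower semicontinuous functional on $\Ldeu$ below $F$ is $\barf$.
\end{thm}

\begin{proof}
We know that $\barf\le F$ and that $\barf$ is weakly lower semicontinuous. Let $\barf(u)<\infty$ and $\eta>0$, and take $f$ from Lemma \ref{graph}. The Lipschitz functions $u_\eps:=\min(f^+/\eps,1)$ converge in $\Ldeu$ to $\chi_E$, where $E=\{f>0\}$. For $\Psi\in\FCb(X,H)$ with $|\Psi|\le1$, \eqref{eik} gives
\[
\int_Xu_\eps\dive\Psi\,d\gamma\le\int_X|\nabla u_\eps|\,d\gamma\le\frac{1+C\eps}{\eps}\int_X\chi_{[0,1]}\Big(\frac f\eps\Big)\,d\gamma .
\]
Letting $\eps\to0$ and using \eqref{layer}, we find $P_\gamma(E)\le p<\barf(u)+\eta$, while $\dist(\chi_E,u)<\eta$. As $\eta$ is arbitrary, every weakly lower semicontinuous functional below $F$ is at most $\barf(u)$ at $u$.
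\end{proof}

\begin{remarque}
The Gaussian isoperimetric inequality has not been used, and it follows from the argument. By Propositions \ref{sup} and \ref{mono},
\[
P_\gamma(E)\ge\barf(T_1\chi_E)\ge\barf(S^1_\infty T_1\chi_E)=\cU(\gamma(E)).
\]
\end{remarque}

\section{$\Gamma$-limit of the Allen-Cahn functionals}\label{secMM}

Let $W:\R\to[0,\infty)$ be continuous, vanishing exactly at $0$ and $1$, and such that
\begin{equation}\label{growth}
\liminf_{|t|\to\infty}W(t)/t^2>0 .
\end{equation}
This includes the setting of \cite{GN}, where $W$ is $C^1$ and is bounded below by a positive multiple of $t^2-1$; we need that bound only for large $|t|$. We set
\[
c_W:=\int_0^1\sqrt{2W(t)}\,dt .
\]
The functional $F_\eps$ is given on $H^1_\gamma(X)$ by the formula of the Introduction, and equals $+\infty$ on the rest of $\Ldeu$.

\begin{thm}[Goldman-Novaga]\label{main}
For the weak topology of $\Ldeu$, the $\Gamma$-limit of $F_\eps$ as $\eps\to0$ is $c_W\barf$. More precisely, for every $u\in\Ldeu$:
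\begin{itemize}
\item[(i)] if $\eps_\alpha\to0$ and $u_\alpha\rightharpoonup u$ along a sequence or a net, then $\liminf_\alpha F_{\eps_\alpha}(u_\alpha)\ge c_W\barf(u)$;
\item[(ii)] there are $u_\eps\rightharpoonup u$ such that $\limsup_{\eps\to0}F_\eps(u_\eps)\le c_W\barf(u)$.
\end{itemize}
\end{thm}

Nets are allowed because the weak topology of $\Ldeu$ is not metrizable. In this way (i) and (ii) give both sequential $\Gamma$-convergence and $\Gamma$-convergence as defined through neighbourhoods \cite{DM}. Indeed, suppose that $\ell=\sup_{A}\liminf_{\eps\to0}\inf_AF_\eps$ is finite, where $A$ runs over the weak neighbourhoods of $u$. For each $A$ and each integer $j\ge1$ there are $\eps<1/j$ and $v\in A$ with $F_\eps(v)<\ell+1/j$. Applying (i) to the resulting net gives $\ell\ge c_W\barf(u)$. The bound on the $\Gamma$-upper limit is immediate from (ii).

\begin{proof}
\emph{Proof of (i).} We may assume that the lower limit is finite and, passing to a subnet, that it is a limit and that $F_{\eps_\alpha}(u_\alpha)\le M$ for some constant $M$. Let
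\[
G(t):=\frac1{c_W}\int_0^t\chi_{[0,1]}(s)\sqrt{2W(s)}\,ds,\qquad v_\alpha:=G(u_\alpha).
\]
The function $G:\R\to[0,1]$ is $C^1$ with bounded derivative, so $v_\alpha\in K\cap H^1_\gamma(X)$ and
\[
c_W|\nabla v_\alpha|\le\sqrt{2W(u_\alpha)}\,|\nabla u_\alpha|\le\frac{\eps_\alpha}2|\nabla u_\alpha|^2+\frac{W(u_\alpha)}{\eps_\alpha}.
\]
Therefore
\begin{equation}\label{compare}
c_W\barf(v_\alpha)\le F_{\eps_\alpha}(u_\alpha)+c_W\int_X\cU(v_\alpha)\,d\gamma .
\end{equation}
The function $\omega(t):=|G(t)-t|^2+\cU(G(t))$ is continuous, vanishes at $0$ and $1$, and grows at most quadratically. By \eqref{growth}, for every $\delta>0$ the ratio $\omega/W$ is bounded on the closed set $\{\omega\ge\delta\}$. Thus $\omega\le\delta+C_\delta W$ on $\R$, and
\[
\int_X\big(|v_\alpha-u_\alpha|^2+\cU(v_\alpha)\big)\,d\gamma\le\delta+C_\delta M\eps_\alpha .
\]
Since $\delta$ is arbitrary, the left-hand side tends to zero. Hence $v_\alpha\rightharpoonup u$, and the last term in \eqref{compare} vanishes in the limit. The weak lower semicontinuity of $\barf$ (Proposition \ref{sup}) now gives (i).

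\smallskip
\noindent\emph{Proof of (ii).} If $\barf(u)=+\infty$ take $u_\eps=u$. Otherwise fix $\eta>0$ and let $f$, $C$, $p$ be as in Lemma \ref{graph}. The map $t\mapsto\int_0^t(2W(s)+\eta)^{-1/2}ds$ sends $[0,1]$ onto an interval $[0,R]$. Let $q$ be its inverse, extended by $0$ on $(-\infty,0]$ and by $1$ on $[R,\infty)$. Then $q$ is Lipschitz, and $q'=\sqrt{2W(q)+\eta}$ on $(0,R)$. The function $\theta:=\frac12(q')^2+W(q)$ vanishes outside $[0,R]$ and is at most $(q')^2$ inside, so
\[
\int_\R\theta\,ds\le\int_0^R(q')^2\,ds=\int_0^1\sqrt{2W(t)+\eta}\,dt .
\]
Set $u_\eps:=q(f/\eps)$. By \eqref{eik}, $|\nabla f|\le1+CR\eps$ on the layer $\{0\le f\le R\eps\}$. Hence $u_\eps$ is a Lipschitz function of finitely many coordinates, and
\[
F_\eps(u_\eps)\le\frac{(1+CR\eps)^2}{\eps}\int_X\theta\Big(\frac f\eps\Big)\,d\gamma .
\]
Moreover $u_\eps\in K$ and $u_\eps\to\chi_{\{f>0\}}$ in $\Ldeu$. From \eqref{eik} and \eqref{layer} we deduce
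\[
\lim_{\eps\to0}\dist(u_\eps,u)<\eta,\qquad
\limsup_{\eps\to0}F_\eps(u_\eps)\le\big(\barf(u)+\eta\big)\int_0^1\sqrt{2W(t)+\eta}\,dt .
\]
The last expression tends to $c_W\barf(u)$ as $\eta\to0$. Letting $\eta=\eta(\eps)$ tend to zero slowly enough, we obtain the family required in (ii).
\end{proof}

\end{document}
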